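\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{\bf A short proof of existence of self-similar wave maps into the $3$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Bizo\'n's theorem that for every $n\geq 0$ there is a
smooth equivariant self-similar wave map from $3+1$ Minkowski spacetime into
the $3$-sphere whose profile crosses the equator exactly $n$ times inside the
past light cone. A logarithmic correction to the derivative of the profile
turns the light cone into a regular point of the differential equation. The
Pr\"ufer angle at the cone is then a continuous function of the shooting
parameter, and the intermediate value theorem gives all the solutions at once.
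We also prove the version of the theorem in higher odd dimensions.
\end{abstract}

\section{Introduction}

Wave maps from $3+1$ Minkowski spacetime into $S^3$ can develop singularities
from smooth data. The first example was Shatah's self-similar
solution~\cite{shatah}, whose closed form is due to Turok and
Spergel~\cite{ts}. Further self-similar solutions, which oscillate about the
equator of $S^3$, were found numerically by \AA minneborg and
Bergstr\"om~\cite{ab}, and simulations place the first of them at the
threshold of blowup~\cite{bct}. Bizo\'n~\cite{bizon} proved that there is such
a solution with any prescribed number of oscillations.

The proof in~\cite{bizon} shoots from the light cone towards the center. It
classifies the orbits by means of a monotone energy, shows by an integral
estimate that exactly one new oscillation appears just past a connecting
orbit, and proceeds by induction. Bizo\'n and Wasserman~\cite{bw}, who treat
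the model coupled to gravity, shoot in the opposite direction. They establish
the limits of the orbits at the cone, prove two lemmas on how the number of
oscillations can change with the shooting parameter, and again use induction.
For the cubic wave equation there is also a topological argument which shoots
from both ends and intersects two planar curves~\cite[Appendix]{bbmw}.

For a regular boundary value problem one would simply apply the intermediate
value theorem to the Pr\"ufer angle~\cite{prufer} at the far endpoint. The
obstacle here is that the derivative of a typical orbit diverges
logarithmically at the cone, so the usual angle has a discontinuous limit
there. The aim of this paper is to point out that a single substitution,
formula~(\ref{p}) below, removes this obstacle. After it no classification of
orbits, no estimate on the jumps of the number of oscillations, and no
induction over the solutions are needed. An energy enters only through the
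textbook phase portrait of the damped pendulum.

The closest earlier argument is that of~\cite{bw}, from which we take the
direction of shooting and the rescaling of orbits with large initial slope. The
pendulum describes rotationally symmetric harmonic maps, as in J\"ager and
Kaul~\cite{jk}. Our substitution is a nonlinear version of the
quasi-derivative with which Atkinson, Everitt and Zettl~\cite{aez} regularized
a linear Sturm--Liouville problem with a Coulomb singularity. To our knowledge
it has not been applied to the present problem. No result of these papers is
assumed in the proofs.

\section{Preliminaries}

An equivariant wave map into $S^3$ is described by its polar angle $u(t,r)$,
which satisfies
\[
u_{tt}=u_{rr}+\frac{2}{r}\,u_r-\frac{\sin 2u}{r^2}.
\]
For $u=f(\rho)$ with $\rho=r/(T-t)$ this becomes
\begin{equation}\label{ode}
f''+\frac{2}{\rho}\,f'-\frac{\sin 2f}{\rho^2(1-\rho^2)}=0 .
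\end{equation}
The solid past light cone of the point $(T,0)$ corresponds to
$0\leq\rho\leq1$, and the boundary conditions are
\begin{equation}\label{bc}
f(0)=0,\qquad f(1)=\frac{\pi}{2}.
\end{equation}

\begin{theo}[Bizo\'n~\cite{bizon}]
For every integer $n\geq0$ the problem (\ref{ode}), (\ref{bc}) has a solution
$f_n\in C^\infty[0,1]$ which takes the value $\pi/2$ at exactly $n$ points of
$[0,1)$.
\end{theo}

We record two elementary facts for later use.
\begin{itemize}
\item[(A)] Let $I$ be a compact interval, let $X(\sigma,z)$ and
$\partial_zX(\sigma,z)$ be continuous on $I\times\mathbb{R}^2$, and let
$|X|\leq C(1+|z|)$. Then, for data at any point of $I$, the system
$dz/d\sigma=X(\sigma,z)$ has a unique solution. It exists on all of $I$ and
depends continuously on the data, and on any parameters on which $X$ and
$\partial_zX$ depend continuously.
\item[(B)] If $\phi$ is of class $C^j$ on $[0,\delta]$, $j\geq1$, and
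$\phi(0)=0$, then $\phi(s)/s=\int_0^1\phi'(ts)\,dt$ is of class $C^{j-1}$ on
$[0,\delta]$.
\end{itemize}

\section{Proof of Theorem 1}

To treat small and large initial slopes together, we consider for $c\in[0,1]$
the problem
\begin{equation}\label{scaled}
F''+\frac{2}{y}\,F'-\frac{\sin 2F}{y^2(1-c^2y^2)}=0,\qquad
F(0)=0,\quad F'(0)=1-c .
\end{equation}
If $c>0$, then $f(\rho)=F(\rho/c)$ solves (\ref{ode}) with $f'(0)=(1-c)/c$.
Thus $c=0$ stands for infinite slope, and in that case we read $1/c$ as
$\infty$.

\begin{lem}\label{center}
Problem (\ref{scaled}) has solutions $F_c\in C^\infty[0,1/c)$ such that
$F_c(y)$ and $F_c'(y)$ are continuous in $(c,y)$, and $F_1\equiv0$.
\end{lem}

\begin{proof}
For $F=yg$ the equation reads $(y^4g')'=y^4G(y,g,c)$, where
\[
G=\frac{1}{1-c^2y^2}\left(2c^2g+\frac{\sin(2yg)-2yg}{y^3}\right)
\]
is smooth, also at $y=0$. It therefore suffices, near $y=0$, to solve
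\begin{equation}\label{int}
g(y)=1-c+\int_0^y\!\!\int_0^1 z\,t^4\,G(tz,g(tz),c)\,dt\,dz .
\end{equation}
For a small $\delta$ independent of $c$, the right side is a uniform
contraction of the ball $\|g\|\leq2$ in $C[0,\delta]$ and depends continuously
on $c$. Hence the fixed point, and by (\ref{int}) its derivative, depend
continuously on $c$. The fixed point is smooth because the right side of
(\ref{int}) has one more derivative than $g$, and it is zero for $c=1$. Fact
(A) continues the solution to $\delta\leq y<1/c$.
\end{proof}

\begin{lem}\label{pendulum}
The function $F_0-\pi/2$ changes sign infinitely many times.
\end{lem}

\begin{proof}
The function $H(\tau)=F_0(e^\tau)-\pi/2$ solves the damped pendulum equation
$\ddot H+\dot H+\sin 2H=0$. The energy $W=\frac12\dot H^2+\sin^2H$ satisfies
$\dot W=-\dot H^2$ and $W(-\infty)=1$. Since $\dot H>0$ near $-\infty$, we
have $W<1$, and hence $|H|<\pi/2$, for all $\tau$. By LaSalle's invariance
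principle $(H,\dot H)$ tends to the only equilibrium in this region, which is
$(0,0)$. Now $Z=e^{\tau/2}H\not\equiv0$ solves
\[
\ddot Z+\Big(\frac{\sin 2H}{H}-\frac14\Big)Z=0,
\]
and the coefficient tends to $7/4>0$. By Sturm comparison $Z$ has infinitely
many zeros, all of them simple.
\end{proof}

We turn to the light cone. For $0<c\leq1$ put $h(\rho)=F_c(\rho/c)-\pi/2$, so
that
\begin{equation}\label{h}
(\rho^2h')'=-\frac{\sin 2h}{1-\rho^2},\qquad h(0)=-\frac{\pi}{2}.
\end{equation}
The key step is to replace $h'$ by
\begin{equation}\label{p}
p=\rho^2h'+L\sin 2h,\qquad L(\rho)=\artanh\rho .
\end{equation}
As $L'=1/(1-\rho^2)$, the pole cancels when we differentiate $p$, and
(\ref{h}) becomes
\begin{equation}\label{sys}
h'=\frac{p-L\sin 2h}{\rho^2},\qquad
p'=2L\cos 2h\;\frac{p-L\sin 2h}{\rho^2}.
\end{equation}

\begin{lem}\label{cone}
The pair $(h,p)$ extends to a continuous, nowhere vanishing function of
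$(c,\rho)\in(0,1]\times[0,1]$. If $h(1)=0$, then $h\in C^\infty[0,1]$ and
$h'(1)=p(1)$.
\end{lem}

\begin{proof}
Continuity for $\rho<1$ is contained in Lemma~\ref{center}. The substitution
$\rho=1-\sigma^2$ multiplies the right sides of (\ref{sys}) by $-2\sigma$.
Since $\sigma L$ and $\sigma L^2$ tend to zero as $\sigma\to0$, the new system
satisfies the hypotheses of (A) on $0\leq\sigma\leq\sigma_0$ for every
$\sigma_0<1$. This gives the continuous extension. The system has the solution
$(0,0)$, and $h(0)\neq0$, so by uniqueness $(h,p)$ never vanishes.

Let $h(1)=0$. As $h$ is a $C^1$ function of $\sigma$, we have $h=O(\sigma)$.
Thus $L\sin2h\to0$ and $h'\to p(1)$ as $\rho\to1$, so $h\in C^1[0,1]$. If
$h\in C^j[0,1]$ with $j\geq1$, then the right side of (\ref{h}) is $C^{j-1}$
up to $\rho=1$ by (B), and therefore $h\in C^{j+1}[0,1]$.
\end{proof}

By Lemma~\ref{cone} there is a continuous angle $\theta(c,\rho)$ on
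$(0,1]\times[0,1]$ such that
\begin{equation}\label{polar}
h=-R\sin\theta,\qquad p=-R\cos\theta,\qquad R>0,\qquad
\theta(c,0)=\frac{\pi}{2}.
\end{equation}
Let $\Theta(c)=\theta(c,1)$. Theorem~1 will follow at once from the next
statement.

\begin{prop}
The function $h$ has exactly $\lfloor\Theta(c)/\pi\rfloor$ zeros in $[0,1]$.
Moreover, $\Theta(1)=\pi/2$ and $\Theta(c)\to\infty$ as $c\to0$.
\end{prop}

\begin{proof}
The zeros of $h$ are the points where $\theta$ is a multiple of $\pi$. At such
a point $p=\rho^2h'\neq0$; for $\rho=1$ this is part of Lemma~\ref{cone}. From
$\tan\theta=h/p$ we get $\partial_\rho\theta=h'/p=\rho^{-2}>0$ there. So
$\theta$ can meet a multiple of $\pi$ only from below, and only once. Since it
starts at $\pi/2$, it meets precisely the multiples lying in $(0,\Theta(c)]$.
This proves the first claim.

For $c=1$ we have $(h,p)\equiv(-\pi/2,0)$, so $\Theta(1)=\pi/2$. Given $N$,
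Lemma~\ref{pendulum} provides points $y_0<\dots<y_N$ at which $F_0-\pi/2$ has
alternating signs. For all small $c$ we have $y_N<1/c$, and $F_c-\pi/2$ has
the same signs at these points by Lemma~\ref{center}. Then $h$ has at least
$N$ zeros, so $\Theta(c)\geq N\pi$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Since $\Theta$ is continuous, there is a $c\in(0,1)$ with
$\Theta(c)=(n+1)\pi$. The corresponding $h$ vanishes at $\rho=1$, so it is
smooth on $[0,1]$ by Lemma~\ref{cone}. It has $n+1$ zeros in $[0,1]$, hence
exactly $n$ in $[0,1)$. Take $f_n=h+\pi/2$.
\end{proof}

\noindent{\em Remark.} The other familiar properties of $f_n$ are easily
recovered. Since $G$ is even in $y$, the solution of (\ref{int}) on
$[-\delta,\delta]$ is even, so $f_n$ is the restriction of a smooth odd
function. The quantity $\frac12\rho^2(1-\rho^2)h'^2+\sin^2h$ equals $1$ at
$\rho=0$ and has derivative $-\rho h'^2$. As $h'(0)>0$, it follows that
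$0<f_n<\pi$ on $(0,1]$. Then (\ref{h}) gives $hh''<0$ at every interior
critical point, so there is no critical point before the first zero of $h$ and
exactly one between consecutive zeros. Thus $f_n$ has $n$ extrema in $(0,1)$,
which is the property used in~\cite{bizon} to count the unstable modes.

\section{Generalization to higher dimensions}

In $m$ space dimensions, and for the equivariant ansatz built from an eigenmap
of degree $l\geq1$, the profile equation is
\begin{equation}\label{odem}
(1-\rho^2)f''+\Big(\frac{m-1}{\rho}-2\rho\Big)f'-\frac{k\sin2f}{\rho^2}=0,
\qquad k=\frac{l(l+m-2)}{2}.
\end{equation}
The second theorem of~\cite{bizon}, whose case $n=0$ goes back to Cazenave,
Shatah and Tahvildar-Zadeh~\cite{cst}, can be proved by the same method. This
section is not needed for Theorem~1.

\begin{theo}
Let $m\geq3$ be odd and let $l>\frac{\sqrt2-1}{2}(m-2)$, that is,
$8k>(m-2)^2$. For every integer $n\geq0$ the problem (\ref{odem}), (\ref{bc})
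has a solution in $C^\infty[0,1]$ which takes the value $\pi/2$ at exactly $n$
points of $[0,1)$.
\end{theo}

\begin{proof}
{\em The center.} Put $\rho=cy$ and $f(\rho)=F(y)=y^lg(y)$ with $g(0)=1-c$.
Then $(y^d\omega g')'=y^d\omega G$, where $d=2l+m-1$,
$\omega=(1-c^2y^2)^{(3-m)/2}$ and
\[
G=\frac{1}{1-c^2y^2}\left(l(l+1)c^2g+k\,\frac{\sin(2y^lg)-2y^lg}{y^{l+2}}\right).
\]
This function is smooth because $3l\geq l+2$. The proof of Lemma~\ref{center}
applies with $t^4$ in (\ref{int}) replaced by $t^d\omega(tz)/\omega(z)$.

{\em The pendulum.} For $c=0$ we obtain
$\ddot H+(m-2)\dot H+k\sin2H=0$. The proof of Lemma~\ref{pendulum} applies
with $W=\frac12\dot H^2+k\sin^2H$, $W(-\infty)=k$ and $Z=e^{(m-2)\tau/2}H$.
The coefficient in the equation for $Z$ tends to $2k-(m-2)^2/4$, which is
positive by hypothesis.

{\em The cone.} Let $h=f-\pi/2$, $s=1-\rho$ and $\nu=(m-3)/2$. Call a function
of $(s,h,v)$ admissible if it is smooth for $0\leq s\leq1/2$, periodic in $h$
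with period $\pi$, affine in $v$, and zero when $h=v=0$. For $j=0$ and $v=h_s$,
equation (\ref{odem}) has the form
\begin{equation}\label{red}
h_s=A(s,h)+s^jv,\qquad s\,v_s=(\nu-j)v+\psi(h)+sB(s,h,v)
\end{equation}
with admissible $A=0$, $\psi=-\frac k2\sin2h$ and $B$. We lower the exponent
$\nu-j$ in the way that is classical for Fuchsian equations. If $j<\nu$, the
substitution $v=s\tilde v-\psi(h)/(\nu-j)$ gives
\[
h_s=A-\frac{s^j\psi}{\nu-j}+s^{j+1}\tilde v,\qquad
s\,\tilde v_s=(\nu-j-1)\tilde v+B+\frac{\psi'(h)\,h_s}{\nu-j}.
\]
The sum of the last two terms is an admissible function of $(s,h,\tilde v)$,
and it does not depend on $\tilde v$ when $s=0$. So the new system is of the
form (\ref{red}) with $j+1$ in place of $j$. Since $\nu$ is an integer, we
arrive at
\begin{equation}\label{last}
h_s=A(s,h)+s^\nu v,\qquad v_s=\frac{\psi(h)}{s}+B(s,h,v).
\end{equation}
The analogue of (\ref{p}) is
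\begin{equation}\label{pm}
p=\psi(h)\ln s-v=s^{-\nu}\big(h'+A(s,h)\big)+\psi(h)\ln s ,
\end{equation}
where $h'=dh/d\rho$. Then $p_s=\psi'(h)h_s\ln s-B$, so the system for $(h,p)$
is affine in $p$, periodic in $h$, and singular only through $\ln s$ and
$\ln^2s$. It has the solution $(0,0)$, and after the substitution $s=\sigma^2$
it satisfies the hypotheses of (A). For $\rho<1/2$ we define $p$ by the last
expression in (\ref{pm}) with $s$ frozen at $1/2$. As before, $(h,p)$ is
continuous and nowhere zero on $(0,1]\times[0,1]$.

Suppose that $h$ vanishes at $\rho=1$. Then $h=O(\sigma)$, so $v$ is
continuous up to $s=0$, with limit $v_0=-p|_{\rho=1}\neq0$, and $h$ is $C^1$
by (\ref{last}). If $h\in C^{i+1}$ and $v\in C^i$, then (\ref{last}) and (B)
give $v\in C^{i+1}$ and $h\in C^{i+2}$. Hence $h$ is smooth. Moreover, since
$A=O(|h|)$, the first equation in (\ref{last}) gives
$h\sim v_0s^{\nu+1}/(\nu+1)$, so $h/p<0$ just before $\rho=1$.

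{\em The angle.} Define $\theta$ as in (\ref{polar}), now with
$\theta(c,0)\in(0,\pi)$. At a zero of $h$ in $(0,1)$ we have
$\partial_\rho\theta=h'/p>0$ by (\ref{pm}). At a zero at $\rho=1$ the angle
arrives from below, by the preceding paragraph. Thus $h$ again has
$\lfloor\Theta(c)/\pi\rfloor$ zeros in $[0,1]$. It follows as in Proposition~1
that $\Theta(1)<\pi$ and that $\Theta(c)\to\infty$ as $c\to0$. Any $c$ with
$\Theta(c)=(n+1)\pi$ gives the required solution.
\end{proof}

\end{document}
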